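\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tp}{{}^t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\Large The Schottky--Igusa Form, the Product of Thetanullwerte and
Klein's Formula from a Count of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
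\maketitle

\begin{abstract}
Matone and Volpato proved that, on the Jacobian locus in genus $4$, the
determinant of the gradient of the Schottky--Igusa form is a constant multiple
of the square root of $\chi_{68}$, the product of the even Thetanullwerte. We
give an elementary proof. Evaluated on the curves of bidegree $(3,3)$ in
$\PP^1\times\PP^1$, the gradient becomes a matrix of polynomials of degree
$34$, all divisible by the discriminant. The discriminant itself has degree
$34$, so the quotient is constant. In the same way $\chi_{68}$ becomes the
eighth power of the discriminant, which is Klein's formula, and the theorem
follows.
\end{abstract}

\section{Introduction}

We first describe the result and the idea of the proof, and then fix the
notation and list the classical facts to be used.

Let $\Hh_4$ be the Siegel upper half-space of degree $4$, let
$\Gamma_4={\rm Sp}(8,\ZZ)$, and let $\I_4\subset\Hh_4$ be the closure of the
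set of period matrices of curves of genus $4$. Write
$\theta[\delta]=\theta[\delta](0,Z)$ for the Thetanullwerte. The product of
the $136$ even ones and the Schottky--Igusa form are
$$
\chi_{68}:=\prod_{\delta\text{ even}}\theta[\delta]\ ,\qquad
F_4:=2^4\sum_{\delta\text{ even}}\theta[\delta]^{16}
-\Big(\sum_{\delta\text{ even}}\theta[\delta]^8\Big)^2\ .
$$
In terms of the lattice theta series
$\Theta_{E_8}=2^{-4}\sum\theta[\delta]^8$ and
$\Theta_{D_{16}^+}=2^{-4}\sum\theta[\delta]^{16}$,
\begin{equation}\label{lattice}
F_4=2^8\big(\Theta_{D_{16}^+}-\Theta_{E_8}^2\big)\ .
\end{equation}
The gradient of $F_4$ is the symmetric matrix
$$
S_{4\,ij}:=\frac{1+\delta_{ij}}2\,\frac{\partial F_4}{\partial Z_{ij}}\ ,
\qquad dF_4=\tr(S_4\,dZ)\ .
$$

Matone and Volpato \cite[Theorem 3.4]{MV} showed that $\det S_4$ is a non-zero
multiple of $\chi_{68}^{1/2}$ on $\I_4$, and that so is the determinant
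$\Delta_4$ of the quadric through the canonical curve, normalized by the
Mumford form. Their proof compares divisors on the moduli space $\M_4$. It
identifies $S_4$ with the quadric by means of the Mumford form and Rauch's
variational formula, and characterizes the curves lying on a cone. It then
appeals to Tsuyumine's theorem \cite{Tsu} on the existence and the divisor of
$\chi_{68}^{1/2}$, and to the constancy of holomorphic functions on $\M_4$.
Farkas, Grushevsky, Salvati Manni and Verra \cite[\S4]{FGSV} gave another
proof, through their study of cycles of codimension two in
$\Gamma_4\backslash\Hh_4$. Van der Geer and Kouvidakis \cite[\S17]{GK}
obtained the quadric and its determinant from divisor classes over
$\overline{\M}_4$. Ichikawa \cite{Ich} computed the constants up to sign.

Here the moduli space is replaced by the vector space of forms of bidegree
$(3,3)$. In Section 2 we show that $S_4$ and $\chi_{68}$ define polynomials on
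this space, of degrees $34$ and $8\cdot34$, which vanish on the discriminant,
an irreducible hypersurface of degree $34$. In Section 3 we read off both
polynomials, and with them the theorem. Curves on a cone and hyperelliptic
curves need no separate study. Tsuyumine's theorem, Rauch's formula and the
constancy of functions on $\M_4$ are not used, and the existence of
$\chi_{68}^{1/2}$ is part of the conclusion. The Mumford form enters only in
the statement about $\Delta_4$, whose definition requires it.

We take the following facts about modular forms and theta functions as known.
\begin{itemize}
\item[(A)] $\chi_{68}$ and $F_4$ are cusp forms for $\Gamma_4$ of weights $68$
and $8$ \cite{Ig67,Ig81a}. The form $F_4$ vanishes on $\I_4$ with multiplicity
one, so that $S_4$ is not identically zero on $\I_4$ \cite{Ig81b}. The
multiplicity is used once, as in \cite{MV}, to see that a constant is not
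zero.
\item[(B)] (Hecke's bound.) If $\Phi$ is a cusp form of weight $k$, then
$(\det\im Z)^{k/2}|\Phi(Z)|$ is bounded on $\Hh_4$ \cite[Ch.~I]{Fr}.
\item[(C)] (Riemann.) If an even Thetanullwert vanishes at a period matrix of
$C$, then $C$ has a line bundle $L$ with $L^2\cong K_C$ and $h^0(L)\ge2$
\cite[Ch.~I]{Fay73}.
\end{itemize}

A marking of a curve $C$ of genus $4$ is a symplectic basis
$\alpha_i,\beta_i$ of $H_1(C,\ZZ)$, and $\T_4$ is the Torelli space of marked
curves. A marking determines the column $\omega$ of holomorphic differentials
with $\oint_{\alpha_i}\omega_j=\delta_{ij}$, and the period matrix
$\tau_{ij}=\oint_{\beta_i}\omega_j$. By the bilinear relations,
\begin{equation}\label{bilinear}
\frac i2\int_C\omega\wedge\tp\bar\omega=\im\tau\ .
\end{equation}
A change of marking is given by some
$\gamma=\big(\begin{smallmatrix}\gamma_1&\gamma_2\\
\gamma_3&\gamma_4\end{smallmatrix}\big)\in\Gamma_4$. With
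$M=\gamma_3\tau+\gamma_4$, it replaces $\tau$ by
$\gamma\cdot\tau=(\gamma_1\tau+\gamma_2)M^{-1}$ and $\omega$ by
$\tp M^{-1}\omega$. The differential of $\gamma$ at $\tau$ is
$dZ\mapsto\tp M^{-1}dZ\,M^{-1}$. Since $F_4(\tau)=0$, differentiating the
transformation law of $F_4$ gives
\begin{equation}\label{transf}
S_4(\gamma\cdot\tau)=(\det M)^8\,M\,S_4(\tau)\,\tp M\ .
\end{equation}
Throughout, $\|\cdot\|$ is the operator norm and $^*$ the conjugate transpose.

\section{Polynomials from cusp forms and curves of bidegree $(3,3)$}

Evaluating a modular form on explicit differentials, so as to obtain a
function of the equation of the curve, is an old device. Igusa \cite{Ig67}
used it for hyperelliptic curves, where cusp forms give multiples of the
discriminant; see also Poor \cite{Poor} for the Schottky form in that setting.
For plane quartics it goes back to Klein \cite{Klein}, and it underlies the
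proof of his genus $3$ formula by Lachaud, Ritzenthaler and Zykin \cite{LRZ},
which is the model for Lemma \ref{chi} below. The number $34$ is familiar from
the slope $34/4$ of $\overline{\M}_4$ (cf.\ \cite{HM}). What we add is that the
device applies to the gradient of $F_4$, and that its degree is then exactly
that of the discriminant.

Let $V\cong\CC^{16}$ be the space of forms $f(x_0,x_1;y_0,y_1)$ of bidegree
$(3,3)$, let $C_f\subset\PP^1\times\PP^1$ be the curve $f=0$, and let
$U\subset V$ be the set where $C_f$ is smooth. Put
$\ell:=\tp(x_0y_0,x_0y_1,x_1y_0,x_1y_1)$. By adjunction, for $f\in U$ the four
entries of
\begin{equation}\label{eta}
\eta:=\Res_{C_f}\frac{\ell\,(x_0dx_1-x_1dx_0)\wedge(y_0dy_1-y_1dy_0)}{f}
\end{equation}
form a basis of $H^0(K_{C_f})$. In affine coordinates,
$\eta=\pm\tp(1,y,x,xy)\,dx/f_y$. No non-zero form of bidegree $(2,2)$ vanishes
on $C_f$. Hence, up to a factor, the only quadratic relation among the
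$\eta_i$ is
\begin{equation}\label{segre}
\tp\eta\,Q\,\eta=\eta_1\eta_4-\eta_2\eta_3=0\ ,
\end{equation}
where $Q$ is the symmetric matrix, of rank $4$, of the quadratic form
$v_1v_4-v_2v_3$.

A non-hyperelliptic curve of genus $4$ is the intersection of a quadric and a
cubic in $\PP^3$, and a small perturbation makes the quadric smooth. So the
curves $C_f$, $f\in U$, with all their markings, are dense in $\T_4$, and
their period matrices are dense in $\I_4$.

The first lemma is classical.

\begin{lemma}\label{disc}
$V\setminus U$ is the zero set of an irreducible homogeneous polynomial $\D$
of degree $34$. For $f$ in a dense Zariski open subset $N$ of $\{\D=0\}$, the
curve $C_f$ is irreducible and its only singularity is one node.
\end{lemma}

\noindent{\sl Proof.} The singular members of a very ample linear system on a
smooth projective surface form an irreducible variety, and a general pencil
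meets it transversally, in curves with a single node \cite[\S2.1]{Voi}. Here
the pencil has $18$ base points, and blowing them up gives a surface of Euler
characteristic $22$, fibred over $\PP^1$ in curves of genus $4$. If $n$ fibres
are singular, then $22=2\cdot(-6)+n$. The variety is therefore a hypersurface
of degree $n=34$. Finally, the two parts of a reducible curve of bidegree
$(3,3)$ have intersection number at least $3$, so a curve with a single node
is irreducible. \hfill$\square$

\begin{lemma}\label{node}
Let $H(f):=\frac i2\int_{C_f}\eta\wedge\tp\bar\eta$. As $f\in U$ tends to a
point $f_0\in N$, the matrix $H(f)^{-1}$ stays bounded and
$\det H(f)\to\infty$.
\end{lemma}

\noindent{\sl Proof.} Let $p$ be the node. Take a continuous function
$\rho:\PP^1\times\PP^1\to[0,1]$ which vanishes near $p$ but not on all of
$C_{f_0}$, and put $H_\rho(f):=\frac i2\int_{C_f}\rho\,\eta\wedge\tp\bar\eta$.
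Then $H(f)\ge H_\rho(f)$ as Hermitian matrices, and
$H_\rho(f)\to H_\rho(f_0)$ by the implicit function theorem. The limit is
positive definite, because no non-zero bilinear form vanishes on an open piece
of the irreducible curve $C_{f_0}$. Thus the least eigenvalue of $H(f)$ stays
away from $0$.

Choose $j$ with $\ell_j(p)\neq0$. As $df_0$ vanishes at $p$, the differential
$\eta_j$ has a pole on each branch of $C_{f_0}$ at $p$, and is not square
integrable. So $\tr H_\rho(f_0)$ can be made arbitrarily large by the choice
of $\rho$, and the greatest eigenvalue of $H(f)$ tends to infinity.
\hfill$\square$

\begin{definition}\label{tilde}
For $f\in U$ choose a marking of $C_f$, define $P\in{\rm GL}_4(\CC)$ by
$\omega=P\eta$, and set
$$
\tilde S(f):=(\det P)^8\;\tp P\,S_4(\tau)\,P\ ,\qquad
\tilde\chi(f):=(\det P)^{68}\chi_{68}(\tau)\ .
$$
\end{definition}

A change of marking replaces $P$ by $\tp M^{-1}P$. By \eqref{transf} and (A),
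$\tilde S$ and $\tilde\chi$ are therefore independent of the marking, and they
are holomorphic on $U$. Replacing $f$ by $tf$ replaces $P$ by $tP$ and leaves
$\tau$ unchanged. So they are homogeneous, of degrees $4\cdot8+2=34$ and
$4\cdot68=272$.

\begin{proposition}\label{poly}
$\tilde\chi$ and the entries of $\tilde S$ are polynomials on $V$ divisible by
$\D$.
\end{proposition}

\noindent{\sl Proof.} Put $Y=\im\tau$. If $W$ is a complex symmetric matrix
with $\|W\|\le\frac12$, then $\im(\tau+Y^{1/2}WY^{1/2})\ge\frac12Y$. By (B),
the function
$$
W\mapsto(\det Y)^4F_4(\tau+Y^{1/2}WY^{1/2})
$$
is bounded on this ball, uniformly in $\tau$. By Cauchy's inequality, its
gradient at $W=0$, which is $(\det Y)^4\,Y^{1/2}S_4(\tau)Y^{1/2}$, is bounded
independently of $\tau$. Writing $P=Y^{1/2}R$, we have
\begin{align*}
\tilde S&=(\det R)^8\;\tp R\,\big[(\det Y)^4\,Y^{1/2}S_4(\tau)Y^{1/2}\big]\,R\ ,\\
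\tilde\chi&=(\det R)^{68}\,\big[(\det Y)^{34}\chi_{68}(\tau)\big]\ ,
\end{align*}
and both brackets are bounded. By \eqref{bilinear}, $Y=PHP^*$, that is,
$R^*R=H^{-1}$. Hence, for a constant $K$,
$$
\|\tilde S\|\le K\,(\det H)^{-4}\,\|H^{-1}\|\ ,\qquad
|\tilde\chi|\le K\,(\det H)^{-34}\ .
$$
By Lemma \ref{node}, $\tilde S$ and $\tilde\chi$ tend to $0$ at every point of
$N$. By Riemann's extension theorems they extend holomorphically across $N$,
and then across $\{\D=0\}\setminus N$, which has codimension at least $2$ in
$V$. A homogeneous entire function is a polynomial. These polynomials vanish
on $N$, so the irreducible polynomial $\D$ divides them. \hfill$\square$

\section{The gradient of the Schottky--Igusa form and the square root of
$\chi_{68}$}

We now identify the polynomials of Proposition \ref{poly}.

\begin{lemma}\label{grad}
$\tilde S=a\,\D\,Q$ for some $a\in\CC^\star$.
\end{lemma}

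\noindent{\sl Proof.} Since $\tilde S$ and $\D$ have the same degree,
$\tilde S=\D\,Q'$ for a constant matrix $Q'$. By (A) and density, $Q'\neq0$.

The matrix $Q'$ is determined by symmetry. For
$g\in G:={\rm SL}_2(\CC)\times{\rm SL}_2(\CC)$ we have $\ell\circ g=A_g\ell$,
where $g\mapsto A_g$ is the irreducible representation $\CC^2\otimes\CC^2$. It
satisfies $\det A_g=1$ and $\tp A_gQA_g=Q$. By \eqref{eta}, the isomorphism
$g:C_{f\circ g}\to C_f$ pulls $\eta$ back to $A_g\eta$. For corresponding
markings, then, $P(f\circ g)=P(f)A_g$, and so
$\tilde S(f\circ g)=\tp A_g\tilde S(f)A_g$. Also $\D(f\circ g)=\D(f)$, because
$G$ preserves $U$ and has no non-trivial characters. Thus
$\tp A_gQ'A_g=Q'$. It follows that $Q^{-1}Q'$ commutes with every $A_g$, and
it is a scalar by Schur's lemma. \hfill$\square$

\begin{lemma}\label{chi}
$\tilde\chi=b\,\D^8$ for some $b\in\CC^\star$.
\end{lemma}

\noindent{\sl Proof.} Suppose that $\tilde\chi(f)=0$ with $f\in U$. By (C),
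some square root of $K_{C_f}$ has two independent sections $s,t$. The
differentials $s^2,st,t^2$ are then independent and satisfy
$s^2\cdot t^2=(st)^2$. This is a quadratic relation of rank $3$, whereas the
only relation, \eqref{segre}, has rank $4$. Hence the polynomial $\tilde\chi$
vanishes only where $\D$ does, and is a non-zero constant times a power of
$\D$. The exponent is $272/34=8$. \hfill$\square$

\medskip

These two lemmas suffice for the identity between $\det S_4$ and $\chi_{68}$.
To state the whole of the theorem of \cite{MV} we recall the definition of
$\Delta_4$. Let $\lambda_n$ be the line bundle on $\M_4$ with fibre
$\det H^0(K_C^n)$. By \cite[Theorem 5.10]{Mum}, the bundle
$\lambda_2\otimes\lambda_1^{-13}$ has a nowhere vanishing algebraic section
$\mu$, the Mumford form. Given a basis $\phi$ of $H^0(K_C)$, list the products
$\phi_i\phi_j$, $i\le j$, in a fixed order as
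$\phi^{(2)}_1,\ldots,\phi^{(2)}_{10}$, and let $(ij)$ be the position of
$\phi_i\phi_j$. Define numbers $[k|\phi]$ by
\begin{equation}\label{bracket}
(-1)^k\,\phi^{(2)}_1\wedge\cdots\wedge\widehat{\phi^{(2)}_k}\wedge\cdots
\wedge\phi^{(2)}_{10}
=[k|\phi]\,(\phi_1\wedge\cdots\wedge\phi_4)^{13}\,\mu\ ,
\end{equation}
and set
$$
B[\phi]_{ij}:=\frac{1+\delta_{ij}}2\,[(ij)|\phi]\ ,\qquad
\Delta_4:=\det B[\omega]\ .
$$
The $[k|\omega]$ are the quantities $[k|\tau]$ of \cite{MV}, where they are
written out using the expression of $\mu$ by theta functions
\cite{BM,Fay92}. The normalization of $\mu$ affects only the constant $c$
below.

\begin{lemma}\label{mumford}
$B[\omega]=c\,S_4(\tau)$ on $\T_4$, for some $c\in\CC^\star$.
\end{lemma}

\noindent{\sl Proof.} Let $\psi:\Sym^2H^0(K_C)\to H^0(K_C^2)$ be the
multiplication map. The expression
$$
\sum_k(-1)^k\big(\psi e_1\wedge\cdots\wedge\widehat{\psi e_k}\wedge\cdots
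\wedge\psi e_{10}\big)\otimes e_k
$$
is multilinear and alternating in $e_1,\ldots,e_{10}\in\Sym^2H^0(K_C)$. On
passing from the monomials in $\eta$ to those in $\omega=P\eta$, it is
therefore multiplied by $\det\Sym^2P=(\det P)^5$. As $13-5=8$,
\eqref{bracket} gives
$$
B[\eta]=(\det P)^8\;\tp P\,B[\omega]\,P\ .
$$
In particular $B[\eta]$ is homogeneous of degree $34$ in $f$. By
\eqref{segre}, two of the ten products $\eta_i\eta_j$ coincide, and the nine
distinct ones are independent. So $[(14)|\eta]=-[(23)|\eta]\neq0$, and the
other $[k|\eta]$ vanish. Thus $B[\eta]=u\,Q$, where $u$ is a nowhere vanishing
regular function on $U$, that is, a unit of $\CC[V][1/\D]$. Such a unit is a
constant times a power of $\D$, and the degree shows that the exponent is $1$.
By Lemma \ref{grad}, $B[\eta]=c\,\tilde S$ with $c\neq0$. This is the
assertion for the marked curves $C_f$, which are dense in $\T_4$.
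\hfill$\square$

\begin{theorem}[Matone--Volpato]\label{main}
There is a constant $d\in\CC^\star$ such that $(\det S_4)^2=d^2\chi_{68}$ at
every point of $\I_4$. In other words, $\chi_{68}$ has a holomorphic square
root on $\I_4$, and
\begin{equation}\label{first}
\det S_4(\tau)=d\,\chi_{68}(\tau)^{1/2}\ .
\end{equation}
With $c$ as in Lemma \ref{mumford}, one also has
\begin{gather}
\Delta_4(\tau)=c^4d\,\chi_{68}(\tau)^{1/2}\ ,\label{second}\\
\chi_{68}(\tau)^{1/2}=\frac{2^{28}}d\,
\det\Big[(1+\delta_{ij})\frac{\partial}{\partial Z_{ij}}
\big(\Theta_{D_{16}^+}-\Theta_{E_8}^2\big)\Big|_{Z=\tau}\Big]\ .\label{third}
\end{gather}
\end{theorem}

\noindent{\sl Proof.} For a marked curve $C_f$, Lemmas \ref{grad} and
\ref{chi} give
$$
(\det P)^{34}\det S_4(\tau)=a^4\det Q\;\D(f)^4\ ,\qquad
(\det P)^{68}\chi_{68}(\tau)=b\,\D(f)^8\ .
$$
Hence $(\det S_4(\tau))^2=d^2\chi_{68}(\tau)$, with
$d:=a^4\det Q/\sqrt b\neq0$. These $\tau$ are dense in $\I_4$, so the identity
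holds on all of $\I_4$ by continuity, and $d^{-1}\det S_4$ is the required
square root. Lemma \ref{mumford} turns \eqref{first} into \eqref{second}, and
\eqref{lattice} turns it into \eqref{third}. \hfill$\square$

\medskip

\noindent The constant in \eqref{second} is printed as $d/c^4$ in the arXiv
text of \cite{MV}; the relation $\Delta_4=c^4\det S_4$ stated there gives
$c^4d$.

\begin{remark}
Lemma \ref{chi} is Klein's formula \cite[p.~462]{Klein}, recalled in
\cite{LRZ}, with the quadric in normal form. To pass to a smooth intersection
of any quadric $q$ and cubic $h$ in $\PP^3$, define $\tilde\chi(q,h)$ as in
Definition \ref{tilde}, using the residues with denominator $qh$. This is an
${\rm SL}_4$-invariant of bidegree $(272,272)$. So is $(\det q)^2T^8$, where
$T$ is the classical tact invariant, which has bidegree $(33,34)$ and vanishes
exactly when the intersection is not a smooth curve. For $q=Q$, the invariant
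$T$ has the same zeros and degree as $\D$, so the two are proportional. Every
non-degenerate $q$ is ${\rm SL}_4$-equivalent to a multiple of $Q$. Therefore
$\tilde\chi(q,h)={\rm const}\cdot(\det q)^2\,T(q,h)^8$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{poly} shows that, for any cusp form $\Phi$ of
weight $k$, $(\det P)^k\Phi(\tau)$ is a homogeneous polynomial of degree $4k$
divisible by $\D$. For $k=8$ it must be zero, since $32<34$. This is the known
slope argument for Schottky's relation (cf.\ \cite{HM}), and it shows that the
vanishing of $F_4$ on $\I_4$ need not have been assumed in (A). We do rely on
Igusa for the fact that the vanishing is simple.
\end{remark}

\end{document}
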